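\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{problem}{Problem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\rvec}{{\mathbf{r}}}
\newcommand{\pvec}{{\mathbf{p}}}
\newcommand{\svec}{{\mathbf{s}}}
\newcommand{\wvec}{{\mathbf{w}}}
\newcommand{\Diff}{\mathrm{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cX}{\mathcal{X}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}

\title[Locating arbitrary degeneracies]{Quadratic convergence to arbitrary
  eigenvalue degeneracies of parametric self-adjoint matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
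  Berkolaiko and Parulekar gave an iteration that converges quadratically
  to a non-degenerate conical point of a two-parameter family of symmetric
  matrices.  We remove the non-degeneracy assumption.  A single explicit
  iteration is shown to converge quadratically to a degeneracy from a full
  neighborhood of every degeneracy of every real-analytic self-adjoint
  family.  The multiplicity and the number of parameters are arbitrary, and
  the set of degeneracies may be singular and of any dimension.  At an
  isolated point where the eigenvalues separate to order $N$, a simpler
  iteration converges quadratically for $C^{N+1}$ families and uses $N$
  derivatives, the least number possible for a one-point method.  At a
  conical point it reduces to the iteration of Berkolaiko and Parulekar.
\end{abstract}

\maketitle

\section{Introduction}

By the rule of von Neumann and Wigner \cite{vNW}, a double eigenvalue
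imposes two conditions on a real symmetric matrix and three on a Hermitian
one.  In families that have a symmetry, or are tuned to a transition, these
conditions need not be independent.  We want to find multiple eigenvalues
in such families as well.

\begin{problem}
  Let $A(\rvec)$ be a family of self-adjoint $n\times n$ matrices, real or
  complex, on an open set $G\subset\R^d$, with eigenvalues
  $\lambda_1\le\dots\le\lambda_n$.  Fix $k<m$ and put
  \begin{equation*}
    g(\rvec)=\lambda_m(\rvec)-\lambda_k(\rvec),\qquad
    Z=\{\rvec\in G: g(\rvec)=0\}.
  \end{equation*}
  Starting near $Z$, compute a point of $Z$ without any information on how
  the eigenvalues meet.
\end{problem}

We call the points of $Z$ \emph{degeneracies}.  Berkolaiko and Parulekar
\cite[Theorem~1.1]{BP} treated a double eigenvalue of a real symmetric
$C^2$ family with $d=2$.  They assumed that the degeneracy $\alpha$ is a
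non-degenerate conical point, which amounts to
$g(\rvec)\ge c|\rvec-\alpha|$ near $\alpha$, and proved that a Newton step
in the current eigenbasis satisfies
$|\rvec_{i+1}-\alpha|\le C|\rvec_i-\alpha|^2$.

The families
\begin{equation}
  \label{eq:three}
  \begin{pmatrix} x&y^2\\ y^2&-x\end{pmatrix},\qquad
  \begin{pmatrix} 0&x&y\\ x&0&0\\ y&0&0\end{pmatrix},\qquad
  \begin{pmatrix} z&xy\\ xy&-z\end{pmatrix}
\end{equation}
show what else can happen when $\lambda_1=\lambda_2$.  The first describes
two Dirac points at the moment they merge.  Such a point was studied
numerically in \cite{BP}, but their theorem does not cover it.  In the
second, a third eigenvalue joins the other two.  In the third, $Z$ is a
pair of crossing lines.

Our main result is that, for analytic families, the quadratic estimate can
be had with no hypothesis on the degeneracy.  In
Section~\ref{sec:discussion} we define maps $\Psi_N$, $N\ge2$.  The point
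$\Psi_N(\rvec)$ is computed from one diagonalization of $A(\rvec)$ and the
derivatives of $A$ at $\rvec$ of order at most $2N$, by finitely many
arithmetic operations, comparisons and exponentials.

\begin{theorem}
  \label{thm:main}
  Let $A$ be real analytic and let $\alpha\in Z$.  There are an open
  neighborhood $\Omega$ of $\alpha$ and constants $C$, $N_*$ with the
  following property.  For every $\rvec_0\in\Omega$ and all integers
  $N_i\ge N_*$, the sequence $\rvec_{i+1}=\Psi_{N_i}(\rvec_i)$ is defined
  and converges to a point $\rvec_\infty\in Z$, and for all $i\ge0$
  \begin{equation}
    \label{eq:main}
    |\rvec_{i+1}-\rvec_\infty|\le C|\rvec_i-\rvec_\infty|^2,\qquad
    |\rvec_i-\alpha|\le C|\rvec_0-\alpha|.
  \end{equation}
  Moreover, let $\omega$ be any integer-valued function with
  $\omega(s)\to\infty$ as $s\to0^+$.  After shrinking $\Omega$, the same
  conclusions hold if we take $N_i=\omega(g(\rvec_i))$ and stay at
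  $\rvec_i$ when $g(\rvec_i)=0$.
\end{theorem}

With a constant $N_i\ge N_*$ the work per step is bounded.  With a fixed
$\omega$, which may grow as slowly as we like, we obtain one iteration
that works for all analytic families and has no input other than $A$, $k$,
$m$ and $\rvec_0$.  The constant $C$ does not depend on $\rvec_\infty$,
although the structure of $Z$ at $\rvec_\infty$ may vary with $\rvec_0$.
If $\alpha$ is isolated in $Z$ and $\Omega$ is small, then
$\rvec_\infty=\alpha$.

For isolated degeneracies there is a much cheaper map $\Phi$, also defined
in Section~\ref{sec:discussion}, which needs only finite smoothness.

\begin{theorem}
  \label{thm:isolated}
  Let $N\ge1$, let $A$ be of class $C^{N+1}$, and let $\alpha\in Z$
  satisfy
  \begin{equation}
    \label{eq:order}
    g(\rvec)\ge c|\rvec-\alpha|^\nu\quad\text{near $\alpha$, for some
    $c>0$ and $\nu<N+1$.}
  \end{equation}
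  Then there are a neighborhood $\Omega$ of $\alpha$ and a constant $C$
  such that, for $\rvec\in\Omega$, the computation of $\Phi(\rvec)$
  terminates, uses only derivatives of $A$ of order at most $N$, and gives
  \begin{equation*}
    |\Phi(\rvec)-\alpha|\le C|\rvec-\alpha|^2 .
  \end{equation*}
\end{theorem}

The definition of $\Phi$ does not involve $N$, $\nu$, $c$ or the
multiplicity at $\alpha$.  The case $N=1$ contains
\cite[Theorem~1.1]{BP}, with the same smoothness and the same iteration
(Section~\ref{sec:Phi}).  By the {\L}ojasiewicz inequality \cite{vdDM},
every isolated degeneracy of an analytic family satisfies \eqref{eq:order}
for some $N$.

To describe the limits of these results, call a \emph{one-point rule} any
procedure $T$ whose output $T(\rvec)$ is determined by $\rvec$ and the
Taylor series of $A$ at $\rvec$.  We say that $T$ \emph{reads fewer than
$N$ derivatives} of $A$ at $\rvec$ if it gives the same output for all
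families whose derivatives of orders $0,\dots,N-1$ at $\rvec$ agree with
those of $A$.

\begin{theorem}
  \label{thm:sharp}
  Let $T$ be a one-point rule for real symmetric families with $d=n=2$,
  and let $0<\theta<1$.
  \begin{enumerate}
  \item[(a)] There is a $C^\infty$ family with a single degeneracy
    $\alpha$ such that the inequality
    $|T(\rvec)-\alpha|\le\theta|\rvec-\alpha|$ fails at points arbitrarily
    close to $\alpha$.
  \item[(b)] If $T$ reads fewer than $N$ derivatives of
    $A_0(x,y)=\diag(x,-x)$ at all points near the origin with $x\neq0$,
    then the family in \textup{(a)} can be chosen to be polynomial and to
    satisfy \eqref{eq:order} with $\nu=N$.
  \end{enumerate}
\end{theorem}

Thus analyticity in Theorem~\ref{thm:main} cannot be replaced by infinite
differentiability, and the number of derivatives in
Theorem~\ref{thm:isolated} is optimal.  Also, a one-point rule that
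achieves \eqref{eq:main} for all analytic families must sometimes read an
unbounded number of derivatives, as ours does.

Section~\ref{sec:discussion} describes the two iterations and then
compares them with earlier work.  Section~\ref{sec:structure} establishes
the properties of deflation that we need.  The theorems are proved in
Section~\ref{sec:proofs} and illustrated in Section~\ref{sec:examples}.

\subsection{Notation}

We write $\Diff h$ for the Jacobian matrix of $h$, and
$J^+=J^T(JJ^T)^{-1}$ when $J$ has full row rank.  A \emph{cluster} is a
set of indices $I=\{a,\dots,b\}$ containing $\{k,\dots,m\}$.  With
$\lambda_0=-\infty$ and $\lambda_{n+1}=+\infty$, put
\begin{equation*}
  \delta_I=\min(1,\ \lambda_a-\lambda_{a-1},\ \lambda_{b+1}-\lambda_b).
\end{equation*}
Where $\delta_I>0$, the spectral projector $P$ belonging to
$\lambda_a,\dots,\lambda_b$ is given by a Riesz integral and is as smooth
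as $A$ \cite{Kato}.  So is our target function
\begin{equation}
  \label{eq:F}
  F_I=(A-\bar\lambda)P,\qquad \bar\lambda=\tr(AP)/|I|.
\end{equation}
It vanishes exactly when $\lambda_a=\lambda_b$, and $g\le2\|F_I\|$.

One diagonalization at $\rvec$ yields all Taylor coefficients $P_\beta$ of
$P$ at $\rvec$, and hence those of $F_I$.  Indeed, in the eigenbasis of
$A(\rvec)$ the identities $[A,P]=0$ and $P^2=P$ give, for multi-indices
$\beta\ne0$,
\begin{equation*}
  (P_\beta)_{ij}=\frac{1}{\lambda_j-\lambda_i}
  \sum_{0<\gamma\le\beta}[A_\gamma,P_{\beta-\gamma}]_{ij}
  \qquad\text{or}\qquad
  (P_\beta)_{ij}=\mp\sum_{0<\gamma<\beta}(P_\gamma P_{\beta-\gamma})_{ij}.
\end{equation*}
The first formula applies when exactly one of $i,j$ is in $I$.  The second
applies when both are (upper sign) or neither is (lower sign).

\section{Discussion}
\label{sec:discussion}

\subsection{Deflation schemes}

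Where $\Diff F_I$ loses rank, further equations can be obtained by
differentiating along its kernel.  We organize this classical idea as
follows.  Choose a cluster $I$.  Start with the list $\cF$ of the real and
imaginary parts of the entries of $F_I$, the list of vector fields
$\cX=(\partial_1,\dots,\partial_d)$, and an empty list of equations $h$.
Two moves are allowed.
\begin{itemize}
\item \emph{Elimination.}  Choose $f\in\cF$ and $X\in\cX$, and call $Xf$
  the \emph{pivot}.  Append $f$ to $h$, remove $X$ from $\cX$, and replace
  each remaining $Y\in\cX$ by $Y-\frac{Yf}{Xf}X$.
\item \emph{Differentiation.}  Append to $\cF$ all the functions $Xf$ with
  $X\in\cX$ and $f\in\cF$.
\end{itemize}

\begin{definition}
  A \emph{scheme} $\sigma$ is a cluster together with a finite sequence of
  moves, where $f$ and $X$ are specified by their positions in the lists.
  Its final lists are $\cF_\sigma$, $\cX_\sigma$ and $h_\sigma$.  Its
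  \emph{depth} $\ell(\sigma)$ is the number of differentiations.  Its
  domain $U_\sigma$ is the open set where $\delta_I>0$ and the successive
  pivots $\pi_1,\dots,\pi_q$ are non-zero.  The scheme is \emph{exact} at
  $\pvec$ if $\pvec\in U_\sigma$ and all members of $\cF_\sigma$ vanish at
  $\pvec$.  It is \emph{reduced} if it has no moves or ends with an
  elimination.
\end{definition}

There are $q\le d$ eliminations.  Let $X_i$ be the field removed by the
$i$-th one.  On $U_\sigma$, the fields $X_1,\dots,X_q$ together with
$\cX_\sigma$ form a frame.  We have $X_ih_i=\pi_i$ and $X_ih_j=0$ for
$j<i$, and the fields in $\cX_\sigma$ annihilate every $h_j$.  Therefore
\begin{equation}
  \label{eq:frame}
  \text{on $U_\sigma$, the matrix $\Diff h_\sigma$ has rank $q$ and
  $\cX_\sigma$ is a basis of its kernel.}
\end{equation}
The members of $\cF_\sigma$ are rational expressions in the derivatives of
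$F_I$ of order at most $\ell(\sigma)$.  The pivots and the fields involve
at most one more derivative.

What remains is to choose a scheme using only the data at the current
point.

\subsection{The iteration for isolated degeneracies}
\label{sec:Phi}

If $g(\rvec)=0$, put $\Phi(\rvec)=\rvec$.  Otherwise let
\begin{equation*}
  \tau(\rvec)=\frac1{\log(2+1/g(\rvec))},\qquad
  I=\{j:\lambda_k(\rvec)-\tau(\rvec)\le\lambda_j(\rvec)
  \le\lambda_m(\rvec)+\tau(\rvec)\}.
\end{equation*}
Choose any constant unitary matrix $V$ and form the initial list from
$V^*F_IV$.  While $\cX$ is non-empty, find a pair $(X,f)$ maximizing
$|Xf(\rvec)|$.  Eliminate with this pair if the maximum exceeds
$\tau(\rvec)$, and differentiate otherwise.  When $\cX$ is empty, put
\begin{equation*}
  \Phi(\rvec)=\rvec-\Diff h(\rvec)^{-1}h(\rvec).
\end{equation*}
Theorem~\ref{thm:isolated} holds uniformly in the choice of $V$ and in the
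way ties are broken.

Suppose that $\alpha$ is a non-degenerate conical point between
$\lambda_1$ and $\lambda_2$ in the setting of \cite{BP}, and let the
columns $v_j$ of $V$ be real eigenvectors of $A(\rvec)$.  Near $\alpha$ we
have $I=\{1,2\}$, and the proof of Theorem~\ref{thm:isolated} with $N=1$
shows that no differentiation occurs.  From $P(\partial P)P=0$ and
$F_I=PF_I$ we get
\begin{equation*}
  P(\partial F_I)P=P(\partial A-\partial\bar\lambda)P,\qquad
  (1-P)\partial F_I=(\partial P)F_I=O(g).
\end{equation*}
Since $g=o(\tau)$ and the multipliers $Yf/Xf$ have modulus at most $1$ at
$\rvec$, both equations are taken from the leading $2\times2$ block.  Up
to a factor, a diagonal entry of this block has value
$\lambda_1-\lambda_2$ and derivatives
$\langle v_1,\partial A\,v_1\rangle-\langle v_2,\partial A\,v_2\rangle$ at
$\rvec$.  An off-diagonal entry has value $0$ and derivatives
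$\langle v_1,\partial A\,v_2\rangle$.  By \eqref{eq:frame} one entry of
each kind is chosen, so $\Phi$ is exactly the iteration of \cite{BP}.

\subsection{The general iteration}

If $\alpha$ is not isolated, $g(\rvec)$ gives no upper bound on
$|\rvec-\alpha|$, and the tolerance $\tau$ is no longer reliable.  We let
the schemes compete instead, working in the standard basis.  Let
$\sigma^{(j)}$ be $\sigma$ followed by $j$ differentiations.  For reduced
$\sigma$, define on $U_\sigma$
\begin{align*}
  t_\sigma&=\min\Big(\delta_I,\ |\pi_1|,\dots,|\pi_q|,\
            \frac1{\ell(\sigma)+2}\Big),
  & W_\sigma&=\exp(t_\sigma^{-2}),\\
  \eta_{\sigma,j}&=\max\{|f|:f\in\cF_{\sigma^{(j)}}\},
  & R_{\sigma,N}&=\max_{0\le j\le N}t_\sigma^{\,j^2}\eta_{\sigma,j}.
\end{align*}
Here $R_{\sigma,N}$ is a residual and $W_\sigma$ is a penalty for bad
conditioning.  A reduced scheme of depth at most $N$ is
\emph{$N$-admissible} at $\rvec\in U_\sigma$ if
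$R_{\sigma,N}(\rvec)W_\sigma(\rvec)^2\le1$.  Put
\begin{equation*}
  \mu_N(\rvec)=\min\{R_{\sigma,N}(\rvec)W_\sigma(\rvec):
  \sigma\text{ is $N$-admissible at }\rvec\},
\end{equation*}
with $\min\emptyset=\infty$.  If $\mu_N(\rvec)<\infty$, take any
minimizing $\sigma$, write $h=h_\sigma$ and $J=\Diff h(\rvec)$, and make a
Chebyshev step:
\begin{equation}
  \label{eq:Psi}
  \svec=-J^+h(\rvec),\qquad
  \Psi_N(\rvec)=\rvec+\svec-\tfrac12J^+\Diff^2h(\rvec)[\svec,\svec].
\end{equation}
If $h$ is empty, this means $\Psi_N(\rvec)=\rvec$.  For fixed $d$ and $N$
the number of competing schemes is polynomial in $n$.

The penalty is chosen for the following reason.  The constants in the
analysis of a scheme turn out to be bounded by an unknown power of
$1/t_\sigma$, and $W_\sigma$ dominates every such power.  A scheme with a
small penalized residual is therefore close to a true degeneracy, and not
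merely to an avoided crossing.  The extra order of the Chebyshev step is
spent on making $C$ in \eqref{eq:main} uniform.

\subsection{Relation to earlier work}

Quadratically convergent methods for multiple eigenvalues under a
transversality assumption appear in \cite{FNO,OW,Mai} as well as in
\cite{BP}.  For general systems of equations, Newton's method at a
singular root converges under additional assumptions, but linearly and
from a starlike region \cite{Gri}.  Zeng \cite{Zeng} proved quadratic
convergence of a rank-truncated Newton method at \emph{semiregular} zeros,
where the zero set is a manifold whose dimension is the nullity of the
Jacobian; the rank is an input.  A recent homotopy method \cite{KKZ}
converges superlinearly at isolated roots of corank one, using first
derivatives at several points.

Deflation goes back to Ojika, Watanabe and Mitsui \cite{OWM}.  For
isolated complex roots it was developed by Lecerf \cite{Lec} and by
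Leykin, Verschelde and Zhao \cite{LVZ}, and Dayton and Zeng \cite{DZ}
bounded the number of deflations by the depth of the local dual space.
Our two moves are essentially the constructions of Giusti and Yakoubsohn
\cite{GY} and of Hauenstein, Mourrain and Szanto \cite{HMS}.  The paper
\cite{GY} also gives a numerical rank test that needs no tolerance as
input.  Algebraically, these constructions are the Jacobian extensions of
Boardman \cite{Boa}, and Lemma~\ref{lem:basis} is a standard fact about
them.  The tolerance $\tau$ is modeled on the identification functions of
Facchinei, Fischer and Kanzow \cite{FFK}.  What
Theorem~\ref{thm:isolated} adds to the deflation literature is finite
smoothness, a purely real hypothesis (the complex zero set need not be
discrete), and a derivative count that is optimal in terms of the real
exponent $\nu$.

The work closest to Theorem~\ref{thm:main} is that of Hauenstein and
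Wampler \cite{HW}.  They showed that deflation at any solution of a
polynomial system stabilizes and regularizes an \emph{isosingular set}
through that solution.  Our sets $Z_\sigma$ are real-analytic
counterparts of these sets.  The deflation in \cite{HW} is determined by
the ranks of Jacobians at the solution, and once these ranks are supplied
a Newton-type method applies.  Theorem~\ref{thm:main} needs neither the
ranks nor a tolerance adapted to them.  Its new ingredients are the
selection rule and the estimates that remain uniform when the selected
scheme changes or becomes ill-conditioned.

The proofs apply equally to any real-analytic system $F=0$: take the
components of $F$ as the initial list, $\delta_I=1$ and $g=|F|$.  We do
not know of an earlier result like Theorem~\ref{thm:main} in that setting
either.

\section{Deflation near a degeneracy}
\label{sec:structure}

\subsection{Families of finite smoothness}

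In this subsection $A\in C^{N+1}$, and every scheme either has depth less
than $N$ or ends with its $N$-th differentiation.  All its functions and
fields are then $C^1$.  If the depth is less than $N$, the members of
$\cF_\sigma$ are $C^2$.

\begin{lemma}
  \label{lem:basis}
  Apply the same scheme $\sigma$ in two bases $V$ and $V'$, and suppose
  that $\alpha\in U_\sigma$ in both.  If $\sigma$ is exact at $\alpha$ in
  one basis, then it is exact at $\alpha$ in the other.
\end{lemma}

\begin{proof}
  Only the Taylor polynomial of $F_I$ of degree $N$ at $\alpha$ matters,
  so we may work in the ring of analytic germs at $\alpha$.  We show that
  after each move the two lists $\cF$ generate the same ideal.  The
  initial lists have the same linear span, and an elimination does not
  change $\cF$.  Consider a differentiation made after $q$ eliminations.
  In the frame $X_1,\dots,X_q,\cX$, the rows of $\Diff\cF$ belonging to
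  $h$ consist of an invertible $q\times q$ block followed by zeros.  Hence
  the new functions $Xf$ generate the same ideal as the minors of order
  $q+1$ of $\Diff\cF$.  By the Leibniz and Cauchy--Binet formulas, the
  ideal generated by a list and these minors depends only on the ideal
  generated by the list.
\end{proof}

\begin{lemma}
  \label{lem:curve}
  Suppose that $\sigma$ has depth $N$, is exact at $\alpha$, and has
  $\cX_\sigma\neq\emptyset$.  Then there is a $C^1$ curve $\gamma$ with
  $\gamma(0)=\alpha$, $\gamma'(0)\ne0$ and $g(\gamma(s))=O(|s|^{N+1})$.
\end{lemma}

\begin{proof}
  Let $\gamma$ be the integral curve through $\alpha$ of some
  $X\in\cX_\sigma$.  By \eqref{eq:frame}, $\gamma'(0)\ne0$.  Let $\cF_j$
  be the list after $j$ differentiations.  We claim that
  $f(\gamma(s))=O(|s|^{N+1-j})$ for $f\in\cF_j$.  For $j=N$ this holds
  because $f$ is $C^1$ and vanishes at $\alpha$.  Let $j<N$.  The field
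  $X$ is a combination, with continuous coefficients, of the fields used
  in differentiation number $j+1$.  So for $f\in\cF_j$ the function $Xf$
  is such a combination of members of $\cF_{j+1}$.  Integrating along
  $\gamma$ and using $f(\alpha)=0$ proves the claim by descending
  induction.  The case $j=0$ and $g\le2\|F_I\|$ give the lemma.
\end{proof}

\subsection{Analytic families}

Now let $A$ be analytic.  Fix closed cubes
$K_2\subset K_1\subset K_0\subset G$ centered at $\alpha$, each in the
interior of the next.  We use the following standard properties of
\emph{definable} sets and functions, meaning those definable in the
structure $\R_{\mathrm{an}}$, also called globally subanalytic
\cite{vdD,vdDM}.
\begin{enumerate}
\item[(i)] The class contains the semialgebraic sets and the restrictions
  to a compact cube of functions analytic near that cube.  It is closed
  under first-order definitions, such as compositions, suprema and
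  distances to sets.
\item[(ii)] A definable set is a finite union of connected definable
  analytic submanifolds.
\item[(iii)] A definable function $(0,\frac12]\to\R$ is $O(s^{-L})$ as
  $s\to0$, for some $L$.
\end{enumerate}
The functions in a scheme, their derivatives and $t_\sigma$ are
semialgebraic functions of finitely many derivatives of $A$.  Their
restrictions to $K_0\cap U_\sigma$ are therefore definable.  Since
$t_\sigma\le\frac12$, a constant factor can always be absorbed in a power
of $1/t_\sigma$.

\begin{lemma}
  \label{lem:power}
  Let $\sigma$ be reduced and let $\phi$ be a definable, locally bounded
  function on $K_1\cap U_\sigma$.  Then $|\phi|\le t_\sigma^{-L}$ for some
  $L$.
\end{lemma}

\begin{proof}
  Extended by zero, $t_\sigma$ is continuous on $G$.  Indeed, each pivot
  replaces a continuous non-negative function by its minimum with a
  non-negative function that is continuous wherever the former is
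  positive.  Thus $\{\rvec\in K_1:t_\sigma(\rvec)\ge s\}$ is a compact
  subset of $U_\sigma$ for $s>0$.  The supremum of $|\phi|$ over it (zero
  if it is empty) is a finite, monotone, definable function of $s$.  Now
  apply (iii).
\end{proof}

For reduced $\sigma$ put
\begin{equation*}
  Z_\sigma=\{\pvec\in U_\sigma:\eta_{\sigma,j}(\pvec)=0\text{ for all }j\}.
\end{equation*}
This is a subset of $Z$, and it is relatively closed in $U_\sigma$.

\begin{lemma}
  \label{lem:stable}
  Near each of its points, $Z_\sigma$ coincides with the manifold
  $\{h_\sigma=0\}$.  Moreover, there is an integer $j(\sigma)\ge0$ such
  that
  $Z_\sigma\cap K_0=\{\pvec\in K_0\cap U_\sigma:
  \eta_{\sigma,j(\sigma)}(\pvec)=0\}$.
\end{lemma}

\begin{proof}
  Clearly $h_\sigma=0$ on $Z_\sigma$.  Let $\pvec\in Z_\sigma$ and let $M$
  be the connected component of $\{h_\sigma=0\}$ through $\pvec$.  By
  \eqref{eq:frame}, $\cX_\sigma$ is a tangent frame of $M$.  Each
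  $f\in\cF_\sigma$ vanishes at $\pvec$ together with all its iterated
  derivatives along this frame.  By analyticity $f=0$ on $M$, and then its
  tangential derivatives vanish on $M$ too.  So $M\subset Z_\sigma$.

  For the second assertion we show, by induction on dimension, that the
  decreasing sets $S\cap\{\eta_{\sigma,j}=0\}$ stabilize for every
  definable $S\subset K_0\cap U_\sigma$.  By (ii) we may assume that $S$
  is a connected analytic submanifold.  Either all these sets equal $S$,
  or some $f\in\cF_{\sigma^{(j)}}$ is not identically zero on $S$.  In the
  second case $S\cap\{f=0\}$ is empty or of smaller dimension, and it
  contains all the later sets.
\end{proof}

\begin{definition}
  The \emph{short} schemes are defined recursively.  A scheme with no
  moves is short.  If $\rho$ is short and $0\le j<j(\rho)$, then
  $\rho^{(j)}$ followed by any elimination is short.
\end{definition}

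Short schemes are reduced.  There are finitely many of them, because a
scheme has at most $d$ eliminations.  We fix $N_*\ge2$ larger than
$\ell(\sigma)$ and $j(\sigma)$ for every short $\sigma$.  The next lemma
compares the computable residuals with
\begin{equation*}
  \Delta_\sigma(\rvec)=\min\big(1,\dist(\rvec,Z_\sigma\cap K_0)\big),
\end{equation*}
which is taken to be $1$ if the set is empty.

\begin{lemma}
  \label{lem:estimates}
  For all sufficiently large $L$ the following holds.  Let $\sigma$ be
  short, $\rvec\in K_1\cap U_\sigma$, $t=t_\sigma(\rvec)$ and
  $\Delta=\Delta_\sigma(\rvec)$.
  \begin{enumerate}
  \item[(a)] The ball of radius $t^L$ about $\rvec$ lies in $U_\sigma$.
    On this ball $|t_\sigma-t|\le t^3$, and the derivatives of $h_\sigma$
    of order at most three are bounded by $t^{-L}$.
  \item[(b)] We have $\|\Diff h_\sigma(\rvec)^+\|\le t^{-L}$, and
    \begin{equation*}
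      \Delta\le t^{-L}\eta_{\sigma,j(\sigma)}(\rvec),\qquad
      \Delta\le t^{-L}\big(|h_\sigma(\rvec)|+\Delta^2\big).
    \end{equation*}
  \item[(c)] If $\Delta<t^L$, then for all $j$ and $N$
    \begin{equation*}
      \eta_{\sigma,j}(\rvec)\le\big((j+1)t^{-L}\big)^{j+1}\Delta,\qquad
      R_{\sigma,N}(\rvec)\le t^{-L}\Delta.
    \end{equation*}
  \end{enumerate}
\end{lemma}

\begin{proof}
  Each assertion remains true when $L$ is increased, so we may treat the
  assertions and the schemes one at a time.

  (a) The family $A$ extends holomorphically to a neighborhood of $K_0$.
  Surround the cluster of $A(\rvec)$ by a rectangle of bounded perimeter
  at distance at least $t/2$ from the spectrum.  On a complex ball about
  $\rvec$ whose radius is a suitable fixed power of $t$, we have
  $\|A-A(\rvec)\|\le t/4$, so the resolvent on the rectangle has norm at
  most $4/t$.  The Riesz integral then extends $F=F_I$ holomorphically to
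  this ball, with a bound $O(1/t)$.  The real and imaginary parts of its
  entries extend as $(F_{ij}+F_{ji})/2$ and
  $(F_{ij}-F_{ji})/(2\sqrt{-1})$.  At real points of the ball,
  $\delta_I\ge t/2$.

  Each move involves derivatives, sums, products, and possibly division by
  a pivot.  Derivatives are controlled by Cauchy's estimate on half the
  ball.  A pivot has modulus at least $t$ at $\rvec$, hence at least $t/2$
  on a ball whose radius is a higher power of $t$.  By induction on the
  moves there is $L_1$, independent of $\rvec$, such that the members of
  $\cF_\sigma$, the pivots and the coefficients of $\cX_\sigma$ are
  holomorphic and bounded by $t^{-L_1}$ on the complex ball $B$ of radius
  $t^{L_1}$, and the real points of $B$ lie in $U_\sigma$.  Cauchy's
  estimate and the Lipschitz continuity of $\delta_I$ now give (a).

  (b) We apply Lemma~\ref{lem:power} to the definable functions
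  \begin{equation*}
    \|\Diff h_\sigma^+\|,\qquad
    \frac{\Delta_\sigma}{\eta_{\sigma,j(\sigma)}},\qquad
    \frac{\Delta_\sigma}{|h_\sigma|+\Delta_\sigma^2},
  \end{equation*}
  where the quotients are set to zero on $Z_\sigma$.  The first is
  continuous by \eqref{eq:frame}.  Let $\pvec\in K_1\cap U_\sigma$.  If
  $\pvec\notin Z_\sigma$, both denominators are continuous and positive at
  $\pvec$.  If $\pvec\in Z_\sigma$, then Lemma~\ref{lem:stable} and the
  fact that $h_\sigma$ is a submersion give
  $\Delta_\sigma=O(|h_\sigma|)$ near $\pvec$, while
  $|h_\sigma|\le\sqrt d\,\eta_{\sigma,0}$.  So both quotients are locally
  bounded.

  (c) A member $f$ of $\cF_{\sigma^{(j)}}$ arises by applying at most $j$
  fields from $\cX_\sigma$ to a member of $\cF_\sigma$.  Use Cauchy's
  estimate $j+1$ times, reducing the radius of $B$ by $t^{L_1}/(2j+2)$
  each time.  On half of $B$ this gives
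  $|\Diff f|\le((j+1)t^{-L_2})^{j+1}$, with $L_2$ independent of $j$ and
  $\rvec$.  Since $f$ vanishes on $Z_\sigma$, the first inequality
  follows, with exponent $L_2$, whenever $\Delta<t^{L_1}/2$.  For the
  second, note that
  \begin{equation*}
    t^{j^2}\big((j+1)t^{-L_2}\big)^{j+1}
    \le 2^{-j^2/2}(j+1)^{j+1}\cdot t^{\,j^2/2-L_2(j+1)} .
  \end{equation*}
  The first factor is bounded above and the exponent of $t$ is bounded
  below, uniformly in $j$.
\end{proof}

\section{Proofs of the main results}
\label{sec:proofs}

\subsection{Arbitrary degeneracies}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  Write $u_i=\mu_{N_i}(\rvec_i)$ and $\xi_i=|\rvec_{i+1}-\rvec_i|$.
  Lemmas~\ref{lem:start} and~\ref{lem:step} below provide $C_1\ge1$ and
  $\varepsilon>0$ such that $u_0\le C_1|\rvec_0-\alpha|$ for $\rvec_0$
  near $\alpha$, and
  \begin{equation*}
    \xi_i\le C_1u_i,\qquad u_{i+1}\le C_1\xi_i^2
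  \end{equation*}
  as long as $\rvec_i\in K_2$ and $u_i\le\varepsilon$.  Choose $\Omega$ so
  small that $u_0\le\min(\varepsilon,1/(4C_1^3))$ and that the closed ball
  of radius $(1+2C_1^2)|\rvec_0-\alpha|$ about $\alpha$ lies in $K_2$.  By
  induction, all iterates are defined and lie in this ball,
  $u_{i+1}\le u_i/4$, and
  \begin{equation}
    \label{eq:steps}
    \xi_{i+1}\le C_1^2\xi_i^2\le\xi_i/4 .
  \end{equation}
  So the iterates converge to a point $\rvec_\infty$.  For every reduced
  scheme, $g\le2\|F_I\|\le4n\,\eta_{\sigma,0}$.  Hence
  $g(\rvec_i)\le4nu_i\to0$ and $\rvec_\infty\in Z$.  By \eqref{eq:steps},
  $|\rvec_{i+1}-\rvec_\infty|\le\frac43\xi_{i+1}\le\frac13\xi_i$, so
  $|\rvec_i-\rvec_\infty|\ge\frac23\xi_i$.  Therefore
  \begin{equation*}
    |\rvec_{i+1}-\rvec_\infty|\le\tfrac43C_1^2\xi_i^2
    \le3C_1^2|\rvec_i-\rvec_\infty|^2 .
  \end{equation*}
  For the last assertion, shrink $\Omega$ so that $\omega(g)\ge N_*$ at
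  all points of the above ball where $g>0$.  The same induction applies.
  If the iteration stops at a point of $Z$, all later $\xi_i$ vanish and
  \eqref{eq:steps} remains true.
\end{proof}

It remains to prove the two lemmas just used.  The first says that a good
scheme is available at the start.

\begin{lemma}
  \label{lem:start}
  There are a neighborhood of $\alpha$ and a constant $C$ such that
  $\mu_N(\rvec)\le C|\rvec-\alpha|$ in this neighborhood for all
  $N\ge N_*$.
\end{lemma}

\begin{proof}
  We first find a short $\sigma$ with $\alpha\in Z_\sigma$.  The scheme
  with cluster $\{j:\lambda_j(\alpha)=\lambda_k(\alpha)\}$ and no moves is
  short and exact at $\alpha$.  Suppose that $\rho$ is short and exact at
  $\alpha$, but $\alpha\notin Z_\rho$.  Let $j$ be the largest integer
  with $\eta_{\rho,j}(\alpha)=0$.  Then $j<j(\rho)$, and $Xf(\alpha)\ne0$
  for some $X\in\cX_\rho$ and $f\in\cF_{\rho^{(j)}}$.  Following
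  $\rho^{(j)}$ by the elimination with this pair gives another short
  scheme that is exact at $\alpha$.  This can happen at most $d$ times, so
  we reach the required $\sigma$.

  Near $\alpha$ the function $t_\sigma$ is bounded below and
  $\Delta_\sigma(\rvec)\le|\rvec-\alpha|$.  By
  Lemma~\ref{lem:estimates}(c),
  $R_{\sigma,N}W_\sigma^2=O(|\rvec-\alpha|)$ uniformly in $N$.  Thus
  $\sigma$ is $N$-admissible near $\alpha$ and gives the bound.
\end{proof}

The number of competing schemes grows with $N$.  Before analyzing a step,
we show that only the short ones can have a small penalized residual.

\begin{lemma}
  \label{lem:long}
  There is $\varepsilon_0>0$ such that
  $\eta_{\sigma,0}W_\sigma\ge\varepsilon_0$ on $K_1\cap U_\sigma$ for
  every reduced scheme $\sigma$ that is not short.
\end{lemma}

\begin{proof}
  Such a scheme begins with $\rho^{(j)}$ followed by an elimination, where
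  $\rho$ is short and $j\ge j(\rho)$.  The pivot $\pi$ of this elimination
  belongs to $\cF_{\rho^{(j+1)}}$.  Evaluate all functions at a point of
  $K_1\cap U_\sigma$, and put $t=t_\sigma$ and
  $u=\eta_{\sigma,0}W_\sigma$.  Then $t\le t_\rho$, $t\le|\pi|$ and
  $j+2\le1/t$.  Since $\cF_\sigma$ contains $\cF_{\rho^{(j(\rho))}}$,
  Lemma~\ref{lem:estimates}(b) gives
  \begin{equation*}
    \Delta_\rho\le t^{-L}e^{-1/t^2}u .
  \end{equation*}
  If $u$ is below a positive constant depending only on $L$, this is less
  than $t^L\le t_\rho^L$.  Lemma~\ref{lem:estimates}(c) then yields
  \begin{equation*}
    t\le|\pi|\le\big((j+2)t^{-L}\big)^{j+2}\Delta_\rho
    \le t^{-(L+1)/t-L}e^{-1/t^2}u .
  \end{equation*}
  The function $t^{-(L+1)/t-L-1}e^{-1/t^2}$ is bounded on $(0,\frac12]$.
  So in either case $u$ is bounded below by a positive constant depending
  only on $L$.
\end{proof}

\begin{lemma}
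  \label{lem:step}
  There are $C$ and $\varepsilon>0$ with the following property.  If
  $N,N'\ge N_*$, $\rvec\in K_2$ and $\mu_N(\rvec)\le\varepsilon$, then
  $\rvec'=\Psi_N(\rvec)$ satisfies
  \begin{equation*}
    |\rvec'-\rvec|\le C\mu_N(\rvec),\qquad
    \mu_{N'}(\rvec')\le C|\rvec'-\rvec|^2 .
  \end{equation*}
\end{lemma}

\begin{proof}
  Take $\varepsilon<\varepsilon_0$.  By Lemma~\ref{lem:long}, the selected
  scheme $\sigma$ is short.  Let $t,W,\Delta,R$ be the values of
  $t_\sigma,W_\sigma,\Delta_\sigma,R_{\sigma,N}$ at $\rvec$, so that
  $RW=\mu_N(\rvec)$ and $RW^2\le1$.  Put $h=h_\sigma$ and
  $\wvec=\rvec'-\rvec$.  Write $x\preceq y$ if $x\le t^{-M}y$ for some $M$
  independent of $\rvec,\sigma,N,N'$ and $\varepsilon$.  For each $M$ we
  have $t^{-M}\le C_MW$, and hence
  \begin{equation}
    \label{eq:absorb}
    t^{-M}R\le C_M\mu_N(\rvec)\le C_M\varepsilon .
  \end{equation}
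  Thus a quantity that is $\preceq R$ is smaller than any prescribed power
  of $t$ once $\varepsilon$ is small.  We use this finitely many times.

  \emph{The step is small.}  We have $|h(\rvec)|\le\sqrt d\,R$.  By
  \eqref{eq:Psi} and Lemma~\ref{lem:estimates}(a,b),
  \begin{equation*}
    |\svec|\preceq R,\qquad|\wvec-\svec|\preceq R^2,\qquad
    |\wvec|\preceq R .
  \end{equation*}
  With \eqref{eq:absorb} this proves the first assertion.  It also shows
  that $\rvec'$ lies in $K_1$ and in the ball of
  Lemma~\ref{lem:estimates}(a).  Let $t',W',\Delta',R'$ be the values of
  $t_\sigma,W_\sigma,\Delta_\sigma,R_{\sigma,N'}$ at $\rvec'$.  Since
  $t'\ge t-t^3$ and $t\le\frac12$, we have $t'\ge t^2$ and
  $(t')^{-2}\le t^{-2}+4$.  So $W'\le e^4W$, and powers of $1/t'$ can be
  absorbed in the symbol $\preceq$.

  \emph{The new residual is cubic.}  As $JJ^+$ is the identity, Taylor's
  formula gives
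  \begin{equation*}
    \Big|h(\rvec')-\tfrac12\Diff^2h(\rvec)[\wvec,\wvec]
    +\tfrac12\Diff^2h(\rvec)[\svec,\svec]\Big|\preceq|\wvec|^3,
  \end{equation*}
  and so $|h(\rvec')|\preceq R^3$.  Since $j(\sigma)\le N_*\le N$, we have
  $\eta_{\sigma,j(\sigma)}(\rvec)\le t^{-N_*^2}R$.
  Lemma~\ref{lem:estimates}(b) gives $\Delta\preceq R$, and therefore
  $\Delta'\le\Delta+|\wvec|\preceq R$.  The last inequality of
  Lemma~\ref{lem:estimates}(b), applied at $\rvec'$, now gives
  $\Delta'\preceq R^3+R\Delta'$.  By \eqref{eq:absorb} the second term can
  be absorbed on the left, so $\Delta'\preceq R^3$.  Also by
  \eqref{eq:absorb}, Lemma~\ref{lem:estimates}(c) applies at both $\rvec$
  and $\rvec'$.  We obtain
  \begin{equation}
    \label{eq:cubic}
    R\preceq\Delta,\qquad R'\preceq\Delta'\preceq R^3 .
  \end{equation}

  \emph{The step is not too small.}  By \eqref{eq:cubic},
  $R\preceq\Delta'+|\wvec|\preceq R^3+|\wvec|$.  Absorbing $R^3$ gives
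  $R\preceq|\wvec|$.

  \emph{Conclusion.}  We have $R'(W')^2\preceq R^3W^2\le R$.  By
  \eqref{eq:absorb}, $\sigma$ is therefore $N'$-admissible at $\rvec'$.
  Finally,
  \begin{equation*}
    \mu_{N'}(\rvec')\le R'W'\preceq R^3W\preceq RW|\wvec|^2
    \le W^{-1}|\wvec|^2 .
  \end{equation*}
  Since $t^{-M}W^{-1}\le C_M$, the second assertion follows.
\end{proof}

\subsection{Isolated degeneracies}

\begin{proof}[Proof of Theorem~\ref{thm:isolated}]
  A computation with fewer than $N$ differentiations terminates and uses
  derivatives of order at most $N$.  So it suffices to rule out a sequence
  $\rvec_i\to\alpha$, $\rvec_i\ne\alpha$, with bases $V_i$, such that each
  computation either reaches an $N$-th differentiation, or ends earlier
  with
  \begin{equation}
    \label{eq:bad}
    |\Phi(\rvec_i)-\alpha|>i\,|\rvec_i-\alpha|^2 .
  \end{equation}
  By \eqref{eq:order}, the tolerances $\tau_i=\tau(\rvec_i)$ satisfy
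  \begin{equation}
    \label{eq:scales}
    \tau_i\to0,\qquad|\rvec_i-\alpha|/\tau_i\to0 .
  \end{equation}
  The eigenvalues are locally Lipschitz, so for large $i$ the chosen
  cluster is $\{j:\lambda_j(\alpha)=\lambda_k(\alpha)\}$.  Stop each
  computation after its $N$-th differentiation, if there is one.  Only
  finitely many schemes can result.  Passing to a subsequence, we may
  assume that the scheme $\sigma$ is always the same and that $V_i\to V$.

  We claim that every initial segment $\rho$ of $\sigma$ is exact at
  $\alpha$, both in the basis $V$ and in $V_i$ for large $i$.  For the
  segment with no moves this is the identity $F_I(\alpha)=0$.  Assume the
  claim for a proper initial segment $\rho$, which has depth less than
  $N$.  Let $\kappa(\rvec,V')$ be the maximum of $|Xf(\rvec)|$ over
  $X\in\cX_\rho$ and $f\in\cF_\rho$, computed in the basis $V'$.  Near
  $(\alpha,V)$ this function is continuous, and it is Lipschitz in $\rvec$
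  uniformly in $V'$.

  If $\kappa(\alpha,V)>0$, then $\kappa(\rvec_i,V_i)>\tau_i$ for large
  $i$, so the next move is an elimination.  Its pivot is maximal at
  $(\rvec_i,V_i)$, and hence has modulus $\kappa(\alpha,V)$ at
  $(\alpha,V)$.  It is thus non-zero there, and at $(\alpha,V_i)$ for
  large $i$.  The list $\cF$ is unchanged, so exactness persists.

  If $\kappa(\alpha,V)=0$, then $\rho^{(1)}$ is exact at $\alpha$ in the
  basis $V$.  By Lemma~\ref{lem:basis} it is also exact in $V_i$, that is,
  $\kappa(\alpha,V_i)=0$.  Hence
  $\kappa(\rvec_i,V_i)=O(|\rvec_i-\alpha|)$, which is less than $\tau_i$
  for large $i$ by \eqref{eq:scales}.  So the next segment is
  $\rho^{(1)}$.  This proves the claim.

  The algorithm differentiates only when $\cX\ne\emptyset$.  If $\sigma$
  had depth $N$, Lemma~\ref{lem:curve} would therefore contradict
  \eqref{eq:order}.  So $\sigma$ has depth less than $N$ and contains $d$
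  eliminations.  The maps $h_\sigma$ in the bases $V_i$ vanish at
  $\alpha$.  On a fixed ball about $\alpha$ they converge in $C^2$ to a
  map with invertible Jacobian.  Taylor's formula gives
  \begin{equation*}
    \Phi(\rvec_i)-\alpha=\Diff h_\sigma(\rvec_i)^{-1}
    \big(h_\sigma(\alpha)-h_\sigma(\rvec_i)
    -\Diff h_\sigma(\rvec_i)(\alpha-\rvec_i)\big)
    =O(|\rvec_i-\alpha|^2),
  \end{equation*}
  which contradicts \eqref{eq:bad}.
\end{proof}

\subsection{Optimality}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
  For (a) let $\psi(s)=e^{-1/s^2}$ with $\psi(0)=0$, and for (b) let
  $\psi(s)=s^N$.  Choose $b>0$ with $\theta\sqrt{1+b^{-2}}<1$.  For $a$ in
  a small interval about $0$ consider
  \begin{equation*}
    A_a^\pm(x,y)=
    \begin{pmatrix}x&\psi(y-a\mp bx)\\ \psi(y-a\mp bx)&-x\end{pmatrix}.
  \end{equation*}
  Here $g=2\sqrt{x^2+\psi^2}$, so the only degeneracy is $\alpha_a=(0,a)$.
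  In case (b), \eqref{eq:order} holds with $\nu=N$.

  Suppose that for each of these families the inequality holds near
  $\alpha_a$.  Since an interval is uncountable, there is a radius that
  works for both signs and infinitely many $a$.  Among these values choose
  $a<a'$ so close together that the point
  \begin{equation*}
    \rvec=\Big(\frac{a'-a}{2b},\ \frac{a+a'}2\Big)
  \end{equation*}
  lies within that radius of $\alpha_a$ and $\alpha_{a'}$.  Its distance
  to each of them is $\frac12(a'-a)\sqrt{1+b^{-2}}$.  The point $\rvec$
  lies on the lines $y=a+bx$ and $y=a'-bx$.  Hence $A_a^+$ and $A_{a'}^-$
  have the same derivatives at $\rvec$ as $\diag(x,-x)$, of all orders in
  case (a) and of orders less than $N$ in case (b).  So $T(\rvec)$ is the
  same for both families, and the triangle inequality gives
  $a'-a\le\theta(a'-a)\sqrt{1+b^{-2}}$.  This contradicts the choice of
  $b$.
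\end{proof}

\section{Examples}
\label{sec:examples}

\subsection{Merging Dirac points}

At the moment of merging, the lattice model studied numerically in
\cite{BP} is
\begin{equation*}
  A=\begin{pmatrix}0&w\\ \bar w&0\end{pmatrix},\qquad
  w=-1-\tfrac12e^{ix}-\tfrac12e^{iy}.
\end{equation*}
Use the coordinates $x=\pi+u+v$, $y=\pi+u-v$ and the standard basis.  Then
$w=e^{iu}\cos v-1$, and \eqref{eq:order} holds at the origin with $\nu=2$.
Up to signs, repetitions and zeros, the initial list is
\begin{equation*}
  f_1=\sin u\cos v,\qquad f_2=\cos u\cos v-1 .
\end{equation*}
Near the origin, $\Phi$ first eliminates with $(\partial_u,f_1)$, which
leaves the field $Y=\partial_v+\tan u\tan v\,\partial_u$.  The value of
$Yf_2=-\sin v/\cos u$ is below the tolerance, so the algorithm
differentiates.  It then ends with $h=(f_1,Yf_2)$.

On the line $u=0$, Newton's method for $(f_1,f_2)$ is
$v\mapsto v-\tan(v/2)$, which only halves the error.  The map $\Phi$ is
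$v\mapsto v-\tan v$.  From $v=0.1$ the former gives approximately $0.050$
and $0.025$, while the latter gives $-3.3\cdot10^{-4}$ and
$1.2\cdot10^{-11}$.

\subsection{Higher multiplicity}

The second family in \eqref{eq:three} has eigenvalues $0$ and
$\pm\sqrt{x^2+y^2}$.  With $k=1$ and $m=2$, Theorem~\ref{thm:isolated}
applies with $N=1$.  It still applies after adding any symmetric $C^2$
term of size $O(x^2+y^2)$.  The iteration finds the cluster $\{1,2,3\}$ by
itself.

\subsection{Crossing lines}

For the third family in \eqref{eq:three}, $Z$ is the union of the $x$- and
$y$-axes, and the origin is neither isolated nor semiregular.  One of the
competing schemes has $h=(z,xy)$ and pivots $1,x$.  Near the origin its
penalized residual is $e^{1/x^2}\max(|z|,|xy|)$, and it leads to the
$x$-axis.  Another has depth one and $h=(z,x,y)$.  Its penalized residual
is $e^9\max(|x|,|y|,|z|)$, and it leads to the crossing point.  The first
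is preferred to the second only in an exponentially thin horn around the
$x$-axis, where its small pivot does no harm.

\subsection{Limitations}

The last example shows that $\rvec_\infty$ need not be the point of $Z$
nearest to $\rvec_0$.  Our results are local and assume exact arithmetic;
a non-transversal degeneracy may split or disappear when the data are
rounded.  The penalty $W_\sigma$ was chosen to serve all analytic families
at once, and the neighborhood $\Omega$ in Theorem~\ref{thm:main} may be
very small.  We make no claim about the practical efficiency of $\Psi_N$.

\begin{thebibliography}{99}

\bibitem{BP} G.~Berkolaiko and A.~Parulekar, \emph{Locating conical
  degeneracies in the spectra of parametric self-adjoint matrices},
  arXiv:2001.02753.

\bibitem{Boa} J.~M. Boardman, \emph{Singularities of differentiable maps},
  Publ. Math. IH\'ES \textbf{33} (1967), 21--57.

\bibitem{DZ} B.~H. Dayton and Z.~Zeng, \emph{Computing the multiplicity
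  structure in solving polynomial systems}, Proc. ISSAC 2005, 116--123.

\bibitem{vdD} L.~van den Dries, \emph{A generalization of the
  Tarski--Seidenberg theorem, and some nondefinability results}, Bull.
  Amer. Math. Soc. \textbf{15} (1986), 189--193.

\bibitem{vdDM} L.~van den Dries and C.~Miller, \emph{Geometric categories
  and o-minimal structures}, Duke Math. J. \textbf{84} (1996), 497--540.

\bibitem{FFK} F.~Facchinei, A.~Fischer and C.~Kanzow, \emph{On the
  accurate identification of active constraints}, SIAM J. Optim.
  \textbf{9} (1998/99), 14--32.

\bibitem{FNO} S.~Friedland, J.~Nocedal and M.~L. Overton, \emph{The
  formulation and analysis of numerical methods for inverse eigenvalue
  problems}, SIAM J. Numer. Anal. \textbf{24} (1987), 634--667.

\bibitem{GY} M.~Giusti and J.-C. Yakoubsohn, \emph{Numerical approximation
  of multiple isolated roots of analytic systems}, arXiv:1707.06301; see
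  also arXiv:1809.05446.

\bibitem{Gri} A.~Griewank, \emph{Starlike domains of convergence for
  Newton's method at singularities}, Numer. Math. \textbf{35} (1980),
  95--111.

\bibitem{HMS} J.~D. Hauenstein, B.~Mourrain and A.~Szanto, \emph{On
  deflation and multiplicity structure}, J. Symbolic Comput. \textbf{83}
  (2017), 228--253.

\bibitem{HW} J.~D. Hauenstein and C.~W. Wampler, \emph{Isosingular sets
  and deflation}, Found. Comput. Math. \textbf{13} (2013), 371--403.

\bibitem{KKZ} M.~Karapetyants, V.~Kolmogorov and J.~Zapata, \emph{A
  superlinear arclength endgame for corank-one singular polynomial
  systems}, arXiv:2607.06329.

\bibitem{Kato} T.~Kato, \emph{Perturbation Theory for Linear Operators},
  2nd ed., Springer, 1976.

\bibitem{Lec} G.~Lecerf, \emph{Quadratic Newton iteration for systems with
  multiplicity}, Found. Comput. Math. \textbf{2} (2002), 247--293.

\bibitem{LVZ} A.~Leykin, J.~Verschelde and A.~Zhao, \emph{Newton's method
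  with deflation for isolated singularities of polynomial systems},
  Theoret. Comput. Sci. \textbf{359} (2006), 111--122.

\bibitem{Mai} A.~A. Mailybaev, \emph{Computation of multiple eigenvalues
  and generalized eigenvectors for matrices dependent on parameters},
  Numer. Linear Algebra Appl. \textbf{13} (2006), 419--436.

\bibitem{vNW} J.~von Neumann and E.~Wigner, \emph{\"Uber das Verhalten von
  Eigenwerten bei adiabatischen Prozessen}, Phys. Z. \textbf{30} (1929),
  467--470.

\bibitem{OWM} T.~Ojika, S.~Watanabe and T.~Mitsui, \emph{Deflation
  algorithm for the multiple roots of a system of nonlinear equations},
  J. Math. Anal. Appl. \textbf{96} (1983), 463--479.

\bibitem{OW} M.~L. Overton and R.~S. Womersley, \emph{Second derivatives
  for optimizing eigenvalues of symmetric matrices}, SIAM J. Matrix Anal.
  Appl. \textbf{16} (1995), 697--718.

\bibitem{Zeng} Z.~Zeng, \emph{A Newton's iteration converges quadratically
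  to nonisolated solutions too}, Math. Comp. \textbf{92} (2023), no.~344;
  arXiv:2101.09180.

\end{thebibliography}

\end{document}
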